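\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}

\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\fit}[1]{\mathbf{F}(#1)}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[Cut vertices of class graphs]{Cut vertices in the prime graph on class sizes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite groups; conjugacy classes; prime graph}
\subjclass[2020]{20E45}

\begin{abstract}
Dolfi, Pacifici, Sanus and Sotomayor determined the finite groups whose prime graph on conjugacy class sizes has a cut vertex. We give a short proof of their theorem that uses only textbook group theory. In particular, the proof does not depend on the classification of finite simple groups.
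\end{abstract}

\maketitle

\section{Introduction}

If $v$ is a vertex of a graph $\Delta$, we write $\Delta-v$ for the graph that remains when $v$ and its edges are deleted. The vertex $v$ is a \emph{cut vertex} if $\Delta-v$ has more connected components than $\Delta$, and it is \emph{complete} if every other vertex is a neighbour of it. A \emph{clique} is a set of pairwise adjacent vertices.

For a finite group $G$, the graph $\Delta(G)$ has a vertex for each prime that divides a conjugacy class size of $G$, and an edge between distinct primes $p$ and $q$ whenever $pq$ divides a class size. The groups for which this graph has a cut vertex were determined by Dolfi, Pacifici, Sanus and Sotomayor in \cite{DPSS}. The purpose of this note is to give a simpler proof of their classification, which consists of the next two theorems.

\begin{thmA}
Suppose that $G$ is a finite group and $r$ is a cut vertex of $\Delta(G)$.
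\begin{enumerate}[\upshape (a)]
\item $G$ is solvable, of Fitting height at most $3$.
\item $\Delta(G)$ is connected, and $\Delta(G)-r$ has exactly two components, each of which is a clique.
\item When $r$ is complete, no other vertex is complete or a cut vertex. Otherwise $\Delta(G)$ has diameter $3$ and at most one further cut vertex.
\end{enumerate}
\end{thmA}

Following \cite{DPSS}, call $G$ \emph{reduced} if each of its non-trivial normal subgroups meets $G'$ non-trivially. Every finite group has a reduced central quotient with the same class sizes (Lemma~\ref{reduced}), so nothing is lost by treating only reduced groups. We write $\pi(G)$ for the set of prime divisors of $|G|$.

\begin{thmB}
Let $G$ be a finite reduced group and $r$ a prime. Then $r$ is a cut vertex of $\Delta(G)$ if and only if $\pi(G)$ is the disjoint union of $\{r\}$ and two non-empty sets $\alpha$, $\beta$, and $G=ABR$ is of one of the types below. Here $A$ is an abelian Hall $\alpha$-subgroup, $B$ is an abelian Hall $\beta$-subgroup, $AB$ is an $r$-complement and $R$ is a Sylow $r$-subgroup of $G$.
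\begin{enumerate}
\item[\bf (I)] $\fit G=R$, the group $A=\fit{AB}$ is cyclic, and $|B|$ is a prime $q$. Every $x\in R$ satisfies one of the following.
 \begin{description}
 \item[(i)] $A^y\le\cent Gx$ for some $y\in R$.
 \item[(ii)] $B^g\le\cent Gx$ for some $g\in G$, and $\cent Ax\le\zent{AB}$.
 \end{description}
\smallskip
\item[\bf (II)] $\fit G=A\times R$, the group $Z=\zent{AB}$ is a proper subgroup of $B$, and $AB/Z$ is a Frobenius group with kernel $AZ/Z$. In addition, one of the following holds.
 \begin{description}
 \item[(IIa)] $R$ is abelian, $\cent BR=1$, $Z\ne1$, and $\cent Bx\le Z$ whenever $1\neq x\in R$.
 \item[(IIb(i))] $R$ is non-abelian and $G=R\times AB$.
 \item[(IIb(ii))] $R$ is non-abelian, and $\cent Bx\le Z$ whenever $x\in R$ and $\cent GxR<G$.
 \end{description}
\smallskip
\item[\bf (III)] $BR$ is a nilpotent subgroup, $\fit G=A\times R_0$ with $R_0<R$, $\cent AR=1$, and $[A,B]BR/R_0$ is a Frobenius group with kernel $[A,B]R_0/R_0$. If $R$ is abelian, then also $R_0=1$ and $\cent AB\ne1$.
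\end{enumerate}
In each case $\alpha$ and $\beta$ are cliques, and they are the components of $\Delta(G)-r$.
\end{thmB}

One reads off that $G$ is nilpotent-by-metacyclic of Fitting height $3$ in type (I), nilpotent-by-abelian in type (II) and metanilpotent in type (III). In the last two types it is metabelian if $R$ is abelian.

The proof in \cite{DPSS}, the only earlier one that we know, builds on a considerable body of work on $\Delta(G)$, surveyed in \cite{S}. It uses the theorem of Casolo and Dolfi on non-adjacent vertices \cite{CD}, which depends on the classification of finite simple groups, and the structure theorems of \cite{BDIP,CDPS12,CDPS13,D,DPSSb}. It then compares certain normal subgroups $K_p(G)\le[G,P]$, where $P$ is a Sylow $p$-subgroup, one prime at a time, and settles type (I) with primitive prime divisors.

None of this is needed here. A counting argument shows that one of the two Hall subgroups, say $B$, is abelian and has a normal complement. We then work with the single subgroup $M=[G,B]$. Solvability follows from Burnside's theorems. The main point is Proposition~\ref{key}: every element outside a certain normal subgroup acts without fixed points on $M/M'$. This proves that $A$ is abelian and normal modulo $\oh rG$. It also produces the Frobenius groups of types (II) and (III), and it reduces type (I) to the Galois correspondence for a finite field.

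Several ingredients come from elsewhere, although we prove what we use. Lemma~\ref{ito} and its proof are essentially It\^o's \cite[Proposition~5.1]{It}. Elements whose class size is a power of $r$ were located modulo $\oh rG$ by Camina and Camina \cite{CC}, and Proposition~\ref{key} starts from the same idea. The passage from an irreducible abelian normal subgroup to a field is standard \cite[Theorem~2.1]{MW}, and occurs in \cite{DPSS} too. Finally, the verifications in Section~4 largely follow those of \cite{DPSS}, except that we check connectedness directly.

From now on, ``group'' means ``finite group''.

\section{Preliminary results}

We use the Schur--Zassenhaus theorem, Hall's theorems on solvable groups, and the fact that the Fitting subgroup of a solvable group contains its centralizer. The other results that we quote are the following; see \cite[Chapter~3]{Ic} for (T2) and \cite{I} for the rest.

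\begin{enumerate}[\upshape (T1)]
\item (Jordan) A group is not the union of the conjugates of a proper subgroup.
\item (Burnside) In a non-abelian simple group no non-trivial element has prime power class size, and the group order has at least three prime divisors.
\item Let $P$ be a Sylow $p$-subgroup of $G$. If $\norm GP=\cent GP$, then $G$ has a normal $p$-complement. If $P$ is abelian, then $p\nmid|G'\cap\zent G|$.
\item Let a solvable group $X$ act on a group $Y$ of coprime order. Then $Y=[Y,X]\cent YX$, and the product is direct if $Y$ is abelian. Also $[Y,X,X]=[Y,X]$, and $Y$ has an $X$-invariant Sylow subgroup for each prime. If $X$ centralizes $Y/\Phi(Y)$, then it centralizes $Y$.
\end{enumerate}

We say that an element $g$ is \emph{fixed-point free} on a group $Y$ if $\cent Yg=1$.

\begin{lemma}\label{coset}
Let $G=Y\rtimes H$ and $h\in H$. Then $h$ is fixed-point free on $Y$ if and only if every element of $hY$ lies in a conjugate of $H$.
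\end{lemma}

\begin{proof}
The conjugates of $H$ are the subgroups $H^y$ with $y\in Y$, and $H^y\cap hY=\{h^y\}$. So they cover exactly $|Y:\cent Yh|$ elements of $hY$.
\end{proof}

For a set of primes $\pi$, call $x\in G$ \emph{$\pi$-central} if no prime in $\pi$ divides the class size $|x^G|$. When $G$ is solvable, this means that $x$ centralizes a Hall $\pi$-subgroup. The property passes to powers of $x$, to images of $x$ in factor groups, and to subnormal subgroups containing $x$. If all elements of $G$ are $p$-central, then a Sylow $p$-subgroup $P$ is central, by (T1) applied to $\cent GP$. Hence, by (T3), the vertex set of $\Delta(G)$ is $\pi(G)$ when $G$ is reduced.

\begin{lemma}\label{reduced}
Every group $G$ has a central subgroup $Y$ such that $G/Y$ is reduced and has the same class sizes as $G$.
\end{lemma}

\begin{proof}
Take $Y\nor G$ maximal with $Y\cap G'=1$. Then $Y$ is central, and two elements commute modulo $Y$ only if they commute, so class sizes are preserved. If a normal subgroup $X/Y$ meets $G'Y/Y$ trivially, then $X\cap G'\le Y\cap G'=1$, and so $X=Y$.
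\end{proof}

Our basic assumption says that no edge of $\Delta(G)$ joins $\alpha$ to $\beta$.

\begin{hypothesis}\label{hyp}
The group $G$ is reduced, $\pi(G)$ is the disjoint union of $\{r\}$ and non-empty sets $\alpha$ and $\beta$, and every element of $G$ is $\alpha$-central or $\beta$-central.
\end{hypothesis}

Assume this for the rest of the section. Commuting elements of coprime orders are powers of their product. Thus the following holds in $G$ and in its factor groups, and so does the same statement with $\alpha$ and $\beta$ exchanged.
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{If $x$ and $y$ commute and have coprime orders, and $x$ is not $\alpha$-central, then $y$ is $\beta$-central.}
\end{equation}

\begin{lemma}\label{ito}
After exchanging $\alpha$ and $\beta$ if necessary, $G=N\rtimes B$, where $B$ is an abelian Hall $\beta$-subgroup.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be Sylow subgroups for primes $p\in\alpha$ and $q\in\beta$. The conjugates of $\cent GP$ and $\cent GQ$ cover $G$, and all of them contain $1$. Therefore
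\[
|G|<|G:\norm GP|\,|\cent GP|+|G:\norm GQ|\,|\cent GQ|,
\]
which forces $\norm GP=\cent GP$ or $\norm GQ=\cent GQ$. As this is true for every pair $(p,q)$, we may assume that the second equality holds for all $q\in\beta$. By (T3), for each $q\in\beta$ there is a normal $q$-complement, with abelian factor group. Let $N$ be the intersection of these subgroups, and $B$ a complement to $N$.
\end{proof}

We fix such a labelling of $\alpha$ and $\beta$, and put $M=[N,B]=[G,B]$ and $H=\cent GB$. By (T4), and because $B$ is not central,
\[
G=HM\qquad\text{and}\qquad [M,B]=M\neq1 .
\]
In particular, the $G$-conjugates of a subgroup of $B$ are its $M$-conjugates. Note also that the class size in $N$ of an $\alpha$-central element of $N$ is a power of $r$.

\begin{proposition}\label{solvable}
The group $G$ is solvable.
\end{proposition}

\begin{proof}
Let $M/L$ be a chief factor of $G$. Some Sylow subgroup $Q$ of $B$ acts non-trivially on it. By (T1), some element of $M/L$ is centralized by no $M$-conjugate of $Q$, hence by no $G$-conjugate. This element is not $\beta$-central in $G/L$. It is therefore $\alpha$-central, and its class size in $M/L$ is a power of $r$. By (T2), $M/L$ is not a direct product of non-abelian simple groups, so it is a $t$-group for some prime $t$. Lifting our element, we obtain a $t$-element $x\in M$ that is not $\beta$-central in $G$.

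Let $p\in\alpha\setminus\{t\}$. As $x$ is $\alpha$-central, it centralizes a Sylow $p$-subgroup of $G$, all of whose elements are $\alpha$-central by $(*)$. So in $N$, and hence in every composition factor of $N$, the class size of each $p$-element is a power of $r$. By (T2), a non-abelian composition factor of $N$ would have to be an $\{r,t\}$-group, which (T2) also forbids.
\end{proof}

Choose an $r$-complement of $G$ containing $B$. It has the form $A\rtimes B$, where $A$, its intersection with $N$, is a Hall $\alpha$-subgroup. Let $R$ be a $B$-invariant Sylow $r$-subgroup of $N$, and put
\[
R_0=\oh rG,\qquad A_1=[A,B],\qquad Z=\cent BA .
\]

\begin{proposition}\label{key}
With this notation, the following hold.
\begin{enumerate}[\upshape (a)]
\item $A$ is abelian, $AR_0\nor G$ and $MR_0=A_1R_0$.
\item Every element of $G\setminus AR_0Z$ is fixed-point free on $M/M'$ and on $A_1R_0/R_0$.
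\item $\zent G$ is an $r$-group.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F/R_0=\fit{N/R_0}$ and $E=\cent G{F/R_0}\nor G$. Since $F/R_0$ is a normal $\alpha$-subgroup of $G/R_0$, it lies in every Hall $\alpha$-subgroup of $G/R_0$. So $E$ contains all $\alpha$-central elements. The elements outside $E$ are thus $\beta$-central, that is, they lie in conjugates of $H$. In particular all elements of $G/E$ are $\beta$-central, so $BE/E$ is central in $G/E$ and $M\le E$.

Let $L$ be a normal subgroup of $G$ with $M'\le L\le M$. By (T4) we have $\cent{M/L}B=1$, whence $G/L=(M/L)\rtimes(HL/L)$. If $g\notin E$, then $gM=hM$ for some $h\in H$. This coset is disjoint from $E$, so it is covered by the conjugates of $H$. Lemma~\ref{coset} now shows that
\begin{equation}\label{fpf}
\text{every element of $G\setminus E$ is fixed-point free on $M/L$.}
\end{equation}

By Proposition~\ref{solvable}, $M/M'$ has a non-trivial element. No conjugate of $B$ centralizes it, so some conjugate of $A$ does. By \eqref{fpf} that conjugate lies in $E$, and hence $A\le E$. Since $F/R_0$ contains its centralizer in $N/R_0$, we get
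\[
AR_0\le E\cap N\le F\le AR_0 .
\]
Thus $AR_0=F\nor G$, the group $A\cong F/R_0$ is abelian, and $E=(E\cap N)(E\cap B)=AR_0Z$. Moreover $A_1\le M=[M,B]\le[AR_0,B]\le A_1R_0$. This proves (a). Part (b) is \eqref{fpf} for $L=M'$ and for $L=M\cap R_0$. Part (c) follows from (T3), because $G$ is reduced and both $A$ and $B$ are abelian.
\end{proof}

\section{Proof of Theorem A}

In the next three statements we assume Hypothesis~\ref{hyp} and keep the notation of Section~2. There are two cases, according to whether or not $A$ is normal in $G$.

\begin{proposition}\label{nonnormal}
Suppose that $A$ is not normal in $G$. Then $\fit G=R$, the group $A=\fit{AB}$ is cyclic, and $|B|$ is prime. Moreover, $|A|$ divides a class size of $G$.
\end{proposition}

\begin{proof}
As $AR_0\nor G$, the group $A$ does not centralize $R_0$. Write $W=R_0/\Phi(R_0)$ additively. By (T4), $W$ is the direct sum of the $G$-submodules $V=[W,A]\neq0$ and $T=\cent WA$. A vector outside $T$ is not $\alpha$-central in $G/\Phi(R_0)$, so it is fixed by a conjugate of $B$. Since $M\le A_1R_0$, it is fixed by $B^a$ for some $a\in A_1$. Setting $U=\cent VB$, we obtain
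\begin{equation}\label{cover}
V=\bigcup_{a\in A_1}Ua .
\end{equation}

\smallskip\noindent
{\bf Step 1.} {\sl $Z=1$; in particular $A_1\ne1$.}

Let $w\in T$ and $0\ne v\in V$. Some $B^a$ with $a\in A_1$ fixes $v+w$, and therefore $w$. As $a$ fixes $w$, so does $B$. Hence $Z$ centralizes $T$, and by \eqref{cover} it centralizes $V$. By (T4) it centralizes $R_0$, and so it centralizes $HAR_0=G$. Now apply Proposition~\ref{key}(c).

\smallskip\noindent
{\bf Step 2.} {\sl $A_1$ acts faithfully and irreducibly on $V$.}

Let $1\ne a\in A_1$. Since $A_1R_0\nor G$ and $\cent{A_1}B=1$, the image of $a$ in $G/R_0$ is not $\beta$-central. By $(*)$, applied in $G/\Phi(R_0)$, the element $a$ fixes no non-zero vector of $V$. Thus $A_1$ is faithful on $V$, and every non-zero $A_1$-submodule of $V$ has more than $|A_1|$ elements.

Choose $b\in B$ with $[a,b]\ne1$. This commutator lies in $A_1\cap\langle B,B^a\rangle$, so $U\cap Ua=0$ and $|U|\le\sqrt{|V|}$. By \eqref{cover} we have $|V|-1\le|A_1|(|U|-1)$, and hence $|A_1|>\sqrt{|V|}$. So $V$ is not a direct sum of two non-zero $A_1$-submodules, and it is irreducible by Maschke's theorem.

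\smallskip\noindent
{\bf Step 3.} {\sl $|B|$ is prime and $R=R_0$.}

Let $K$ be the subring of $\operatorname{End}(V)$ generated by the image of $A$. It is commutative, and $V$ is a faithful simple $K$-module, so $K$ is a field and $\dim_KV=1$. We regard $A_1$ as a subgroup of $K^\times$. The group $G$ acts on $K$ by conjugation, and $AR_0$ acts trivially. By Step~1 and Proposition~\ref{key}(b), every element outside $AR_0$ is fixed-point free on $A_1\neq1$. So we may regard $\Gamma=G/AR_0$ as a subgroup of the abelian group $\operatorname{Aut}(K)$, and $B$ as a subgroup of $\Gamma$.

Let $K_0$ be the fixed field of $B$, and take $0\ne u\in U$. Then $V=uK$ and $U=uK_0$, so \eqref{cover} says that $K^\times=K_0^\times A_1$. Let $1\ne\sigma\in\Gamma$, and let $\lambda\in K^\times$ be fixed by $\sigma$. For each $b\in B$, the element $\lambda^{-1}\lambda^b$ lies in $A_1$ and is fixed by $\sigma$, so it equals $1$. Thus the fixed field of $\sigma$ is contained in $K_0$, and the Galois correspondence gives $B\le\langle\sigma\rangle$. As $\sigma$ was arbitrary, $B$ is the only subgroup of prime order in $\Gamma$. In particular $r\nmid|\Gamma|$, and so $R=R_0$.

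\smallskip
Finally, $\cent AV$ centralizes $W$, and hence $R$. It also centralizes $B$, because $[\cent AV,B]\le\cent{A_1}V=1$. So it is central in $G$, and therefore trivial. Thus $A$ embeds in $K^\times$. It follows that $A$ is cyclic, and that a non-zero vector of $V$ has class size $|A|$ in the normal subgroup $AR/\Phi(R)$ of $G/\Phi(R)$. Hence $|A|$ divides a class size of $G$. The group $AB$ is faithful on $V$, which gives $\fit G=R$. Also $\fit{AB}=A$, since $|B|$ is prime and $Z=1$.
\end{proof}

\begin{proposition}\label{normal}
Suppose that $A\nor G$. Then $\fit G=A\times R_0$, and the following hold.
\begin{enumerate}[\upshape (a)]
\item If $R_0=R$, then $\zent{AB}=Z<B$, and $AB/Z$ is a Frobenius group with kernel $AZ/Z$.
\item If $R_0<R$, then $BR=B\times R$ and $\cent AR=1$, and $A_1BR/R_0$ is a Frobenius group with kernel $A_1R_0/R_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
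We use Proposition~\ref{key} throughout. The subgroup $\oh\beta G$ centralizes both $N$ and $B$, so it is trivial, and $\fit G=A\times R_0$.

(a) Here $\cent AB$ is central in $G$, hence trivial. So $A=A_1$ and $\zent{AB}=Z<B$. The elements of $B\setminus Z$ are fixed-point free on $A$ by Proposition~\ref{key}(b).

(b) An element of $R\setminus R_0$ is an $r$-element that is fixed-point free on $M/M'$, so $r\nmid|M/M'|$. As $M\le A\times R_0$ is nilpotent, it is an $r'$-group, and thus $A_1=M\neq 1$. Now $[R,B]\le R\cap M=1$. Consequently $Z$ is central in $G$, hence trivial, and all elements of $BR\setminus R_0$ are fixed-point free on $A_1$. This gives the Frobenius group. Lastly $[\cent AR,B]\le\cent{A_1}R=1$, so $\cent AR$ is central in $G$, hence trivial.
\end{proof}

\begin{lemma}\label{cliques}
Both $\alpha$ and $\beta$ are cliques of $\Delta(G)$. If $\Delta(G)$ is connected, then $\alpha\cup\{r\}$ or $\beta\cup\{r\}$ is a clique.
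\end{lemma}

\begin{proof}
If $A$ is not normal, then $\alpha$ is a clique and $|\beta|=1$ by Proposition~\ref{nonnormal}, and both claims follow. So let $A\nor G$. A group is not the union of two proper subgroups, so any two vertices whose Sylow subgroups are normal are adjacent. Hence $\alpha$ is a clique.

If $R_0<R$, then by Proposition~\ref{normal}(b) a non-trivial element of $A_1$ has class size $|B|\,|R:R_0|$, and $\beta\cup\{r\}$ is a clique. If $R_0=R$, then $\alpha\cup\{r\}$ is a clique, by the previous paragraph. In this case $N$ is nilpotent, so $G$ acts on $X=N/\Phi(N)$ through the abelian group $G/N$. For each Sylow subgroup $Q\neq1$ of $B$, the subgroup $\cent XQ$ is $G$-invariant, and it is proper by (T4). An element of $X$ outside two such subgroups has class size in $G/\Phi(N)$ divisible by both primes. So $\beta$ is a clique.
\end{proof}

\begin{proof}[Proof of Theorem~A]
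By Lemma~\ref{reduced} we may assume that $G$ is reduced. Let $\alpha$ be one component of $\Delta(G)-r$ and $\beta$ the union of the others. Then Hypothesis~\ref{hyp} holds. Part (a) follows from Propositions~\ref{nonnormal} and~\ref{normal}. By Lemma~\ref{cliques}, the components of $\Delta(G)-r$ are the two cliques $\alpha$ and $\beta$. As $\Delta(G)$ has fewer components, it is connected, and (b) is proved.

If $r$ is complete, then (c) is clear from (b). Otherwise, by Lemma~\ref{cliques}, we can write $\{\alpha,\beta\}=\{\gamma,\delta\}$, where $\gamma\cup\{r\}$ is a clique and $\delta$ contains both a neighbour and a non-neighbour of $r$. The latter is at distance $3$ from the vertices of $\gamma$, and no distance is larger. A cut vertex other than $r$ must be the only neighbour of $r$ in $\delta$, so there is at most one.
\end{proof}

\section{Proof of Theorem B}

It remains to derive the conditions on centralizers in Theorem~B and to prove the converse.

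\begin{proof}[Proof of Theorem~B]
Suppose first that $r$ is a cut vertex, and let $\alpha$ and $\beta$ be the two components of $\Delta(G)-r$. Hypothesis~\ref{hyp} holds, and we use the notation of Section~2. A Frobenius group with abelian kernel and abelian complement has just two class sizes greater than $1$, and they are coprime. Since $\Delta(G)$ is connected, $G$ is not such a group.

\smallskip
Assume that $A$ is not normal, so that Proposition~\ref{nonnormal} applies, and let $x\in R$. If $x$ is $\alpha$-central, then (i) holds, because $G=\norm GAR$. If not, then $x$ centralizes a conjugate of $B$, and every $a\in\cent Ax$ is $\beta$-central by $(*)$. The class size of $a$ in $AB\cong G/R$ then divides $|B|$ and is coprime to $|B|$, so $a\in\zent{AB}$. Thus (ii) holds, and $G$ is of type (I).

\smallskip
Assume that $A\nor G$ and $R_0=R$, so that Proposition~\ref{normal}(a) applies. If $x\in R$ and $\cent GxR<G$, then $x$ is not $\beta$-central, since it centralizes $A$. By $(*)$ the elements of $\cent Bx$ are $\alpha$-central, that is, $\cent Bx\le Z$. If $R$ is non-abelian, this is (IIb(ii)), which includes (IIb(i)).

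If $R$ is abelian, then the central subgroup $\cent RB$ meets $G'\le A\times[R,B]$ trivially, so $\cent RB=1$. Therefore $\cent GxR=\cent Gx<G$, and $\cent Bx\le Z$, for every non-trivial $x\in R$. In particular $\cent BR\le Z$, so $\cent BR$ is central in $G$ and hence trivial. Also $Z\ne1$, as otherwise $G$ would be a Frobenius group with kernel $A\times R$ and complement $B$. This is (IIa).

\smallskip
Assume that $A\nor G$ and $R_0<R$. Proposition~\ref{normal}(b) gives (III), apart from its last sentence. If $R$ is abelian, then $G'\le A$, so $R_0=1$ because $G$ is reduced. Then $\cent AB\ne1$, as otherwise $G$ would be a Frobenius group with kernel $A=A_1$ and complement $B\times R$.

\medskip
Conversely, let $G$ be of one of the three types; clearly $G$ is solvable. We show that every $g\in G$ is $\alpha$-central or $\beta$-central, and that $r$ has a neighbour in each of $\alpha$ and $\beta$. By Lemma~\ref{cliques} it then follows that $\Delta(G)$ is connected and that $\Delta(G)-r$ has the cliques $\alpha$ and $\beta$ as its components. We shall use the following remark, where $\pi$ is $\alpha$ or $\beta$.
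\begin{equation}\label{lift}
\text{If $x$ is $\pi$-central and $y\in\cent Gx$ is a $\pi$-element, then $xy$ is $\pi$-central.}
\end{equation}
Indeed, a Hall $\pi$-subgroup of $\cent Gx$ containing $y$ is a Hall $\pi$-subgroup of $G$, and it is abelian.

\smallskip\noindent
{\bf Type (I).} If $q$ divides the order of $g$, then $\langle g\rangle$ contains a Sylow $q$-subgroup, and $g$ is $\beta$-central. Otherwise, up to conjugacy, $g=xa$ with $x\in R$ and $a\in\cent Ax$. If $x$ satisfies (i), then $g$ is $\alpha$-central by \eqref{lift}. If $x$ satisfies (ii), take an $r$-complement $X$ of $\cent Gx$ containing $a$. It embeds in $G/R$, where $aR$ is central. So $X$ centralizes $g$, and $g$ is $\beta$-central because $q$ divides $|X|$.

Now choose $a\in A$ and $b\in B$ that do not commute. Looking at $G/R$, we see that $a$ is not $\beta$-central and $b$ is not $\alpha$-central. Both have class size divisible by $r$, since $\cent GR\le R$.

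\smallskip\noindent
{\bf Type (II).} Up to conjugacy, $g=xb$ for commuting elements $x\in A\times R$ and $b\in B$. If $b\in Z$, then $g$ centralizes $A$. Otherwise $\cent Ab=1$, so $x\in R$ and $\cent Bx\not\le Z$. In each of the three subcases this implies $\cent GxR=G$. Thus $x$ is $\beta$-central, and so is $g$ by \eqref{lift}.

Now take $1\ne a\in A$ and $b\in B\setminus Z$. Then $a$ is not $\beta$-central and $b$ is not $\alpha$-central. In (IIa), choose $1\ne z\in Z$. Neither $z$ nor $b$ centralizes $R$, so the classes of $az$ and $b$ give the two edges at $r$. If $R$ is non-abelian, choose $y\in R\setminus\zent R$. One edge comes from $ay$. The other comes from $by$ if $b$ centralizes $R$, and from $b$ if it does not.

\smallskip\noindent
{\bf Type (III).} Here $G=[A,B]\rtimes H$, where $H=\cent ABBR$ centralizes $B$. If $g\in A\times R_0$, then $g$ centralizes $A$. Otherwise $g$ is fixed-point free on the abelian group $[A,B]$. By Lemma~\ref{coset} it then lies in a conjugate of $H$, and so it is $\beta$-central.

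A non-trivial element of $[A,B]$ has class size $|B|\,|R:R_0|$, so $r$ has a neighbour in $\beta$. Take $y\in R\setminus\zent R$ if $R$ is non-abelian, and $1\ne y\in\cent AB$ if $R$ is abelian. Then $r$ divides $|y^G|$, in the first case because $G/A\cong B\times R$, and in the second because $\cent AR=1$. A non-trivial element $b\in B$ commutes with $y$ and is not $\alpha$-central. So the class of $by$ joins $r$ to a prime in $\alpha$, which finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDIP} D. Bubboloni, S. Dolfi, M.A. Iranmanesh, C.E. Praeger, \emph{On bipartite divisor graphs for group conjugacy class sizes}, J. Pure Appl. Algebra 213 (2009), 1722--1734.

\bibitem{CC} A.R. Camina, R.D. Camina, \emph{Implications of conjugacy class size}, J. Group Theory 1 (1998), 257--269.

\bibitem{CD} C. Casolo, S. Dolfi, \emph{Products of primes in conjugacy class sizes and irreducible character degrees}, Israel J. Math. 174 (2009), 403--418.

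\bibitem{CDPS12} C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, \emph{Groups whose prime graph on conjugacy class sizes has few complete vertices}, J. Algebra 364 (2012), 1--12.

\bibitem{CDPS13} C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, \emph{Incomplete vertices in the prime graph on conjugacy class sizes of finite groups}, J. Algebra 376 (2013), 46--57.

\bibitem{D} S. Dolfi, \emph{Arithmetical conditions on the length of the conjugacy classes of a finite group}, J. Algebra 174 (1995), 753--771.

\bibitem{DPSSb} S. Dolfi, E. Pacifici, L. Sanus, V. Sotomayor, \emph{The prime graph on class sizes of a finite group has a bipartite complement}, J. Algebra 542 (2020), 35--42.

\bibitem{DPSS} S. Dolfi, E. Pacifici, L. Sanus, V. Sotomayor, \emph{Groups whose prime graph on class sizes has a cut vertex}, Israel J. Math. 244 (2021), 775--805. Our labels for the theorems and the types follow the preprint arXiv:1912.09743.

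\bibitem{Ic} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{I} I.M. Isaacs, \emph{Finite Group Theory}, American Mathematical Society, Providence, 2008.

\bibitem{It} N. It\^o, \emph{On finite groups with given conjugate types I}, Nagoya Math. J. 6 (1953), 17--28.

\bibitem{MW} O. Manz, T.R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, Cambridge, 1993.

\bibitem{S} V. Sotomayor, \emph{Finite groups and the class-size prime graph revisited}, arXiv:2211.09842.

\end{thebibliography}
\end{document}
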